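\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Grp}{Grp}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sSet}{sSet}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
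\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator*{\colim}{colim}

\title{A Model Structure for the Kan--Thurston Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refine the Kan--Thurston theorem to a Quillen equivalence. We construct model structures on the category of groups with a chosen perfect normal subgroup and on the category of groups itself. Their weak equivalences are defined by group homology, and both are Quillen equivalent to reduced simplicial sets. We also obtain a model structure on groups for every homology theory, and a Thomason model structure on monoids.
\end{abstract}

\maketitle

\section{Introduction}

Kan and Thurston \cite{KT} discovered that every pointed connected space is the plus construction $BG^+$ of a discrete group $G$ with respect to a perfect normal subgroup $P_G$. Write $\Pair$ for the category of pairs $(G,P_G)$ of this kind, whose morphisms are the homomorphisms $f\colon G\to\Gamma$ with $f(P_G)\subset P_\Gamma$. The functor
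\[(G,P_G)\longmapsto BG^+\]
sends $f$ to a homotopy equivalence exactly when $f$ induces isomorphisms
\begin{equation}\label{WE}
G/P_G\cong\Gamma/P_\Gamma\qquad\text{and}\qquad H_*(P_G;\Z)\cong H_*(P_\Gamma;\Z).
\end{equation}
Inverting these morphisms produces the homotopy category of pointed connected spaces; see \cite{KT} and the work of Baumslag, Dyer and Heller \cite{BDH}. Heller \cite{Heller} pursued this group-theoretic approach to homotopy theory further.

For small categories, Thomason \cite{Thomason} lifted the analogous equivalence of homotopy categories to a Quillen equivalence. The same has been done for posets \cite{Raptis} and for strict higher categories \cite{AM,OpenAI}. Monoids also realize all connected homotopy types, by McDuff \cite{McDuff}; for a recent finite version see \cite{BenBassat}. Chuang, Holstein and Lazarev \cite{CHL} strengthened McDuff's theorem to an equivalence of relative categories. They note that their weak equivalences have an algebraic definition, while the theorems of Thomason and Raptis provide the finer structure of a model category. This leaves the problem of whether the theorems of Kan--Thurston and of McDuff come from model structures. To our knowledge, neither case has been settled before.

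For groups, the obstacle is the behavior of pushouts. The classical proofs of the Kan--Thurston theorem amalgamate acyclic groups along \emph{injective} homomorphisms, but in a model category cells are attached along arbitrary ones. Suppose, for instance, that a perfect group $M$ is normally generated by an element $a$ of infinite order. Then the pushout of $1\leftarrow\langle a\rangle\to M$ is trivial, although the homotopy pushout of classifying spaces has non-zero second homology.

We overcome this obstacle, and we can even do without the choice of a subgroup. For an object $G$ of the category $\Grp$ of groups, let $P_G$ be the subgroup generated by all \emph{finite} perfect subgroups of $G$. It is perfect, normal and functorial in $G$.

\begin{MainTheorem}
Let $\C$ be either $\Pair$ or $\Grp$.
\begin{enumerate}
\item The morphisms satisfying \eqref{WE} are the weak equivalences of a left proper combinatorial model structure on $\C$. Its cofibrations are injective, and all countable objects are cofibrant. For $\C=\Pair$, it is also right proper.
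\item There is a left Quillen equivalence $L\colon\sSet_0\to\C$ from reduced simplicial sets such that $B(LX)^+$ is naturally weakly equivalent to $X$.
\item Let $h_*$ be the homology theory of a spectrum. The same cofibrations and the morphisms inducing isomorphisms $h_*(BG)\cong h_*(B\Gamma)$ define another left proper combinatorial model structure on $\C$. It is Quillen equivalent, via $L$, to the $h_*$-local model structure on $\sSet_0$.
\end{enumerate}
\end{MainTheorem}

In particular, discrete groups form a model category Quillen equivalent to that of simplicial groups, and a Kan--Thurston functor can be chosen to preserve all colimits. The model structure on $\Grp$ in (1) is not right proper (Example \ref{NotProper}).

The starting point of the proof is an idea of Meier and Ozornova \cite{MO}. They describe Thomason's generating cofibrations by the cone
\[\K(\D)=\D\times(0\to1)\cup_{\D\times1}\D^{\vartriangleleft},\]
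where $\D^{\vartriangleleft}$ is $\D$ with a new initial object, and they reduce horn filling to extension along inclusions $\D\to\K(\D)$. Because of the collar $\D\times(0\to1)$, this cone can be attached along any functor with the correct homotopical effect. For monoids we use $\K$ as it stands. For groups we keep the collar and replace $\D^{\vartriangleleft}$ by several mirror images of it. The result is no longer contractible. It does, however, kill the homology of its base, and attaching it along any map preserves asphericity. This \emph{reflected cone} is a form of relative hyperbolization \cite{DJW}.

Section \ref{Criterion} contains a general criterion and its application to monoids. Section \ref{Cones} is devoted to reflected cones, and Section \ref{Groups} to the proof of the Main Theorem. Examples follow in Section \ref{Examples} and some questions in Section \ref{Questions}.

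\subsection*{Conventions and notation}
The category $\sSet_0$ of simplicial sets with one vertex carries the model structure given by the monomorphisms and the weak homotopy equivalences \cite[V.6]{GJ}. We identify its homotopy category with the homotopy category $\HH$ of pointed connected spaces. We pass freely between simplicial sets and their realizations, and $B$ stands for the nerve as well as for the classifying space. All spaces have the homotopy type of CW complexes, and aspherical spaces are connected. Homology is integral unless stated otherwise.

For a set $I$ of morphisms, an \emph{$I$-cofibration} is a retract of a relative $I$-cell complex with the same source. A morphism is \emph{$I$-injective} if it has the right lifting property with respect to $I$.

\section{Flat morphisms and model structures}\label{Criterion}

In this section, $\C$ is a locally presentable category with a zero object $1$, and $\Phi\colon\C\to\sSet_*$ is a functor with connected values. A morphism of $\C$ is called a weak equivalence if its image under $\Phi$ is one. We first collect the formal part of the argument, which uses well-known techniques.

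\begin{Definition}
A morphism $A\to M$ is \textbf{flat} (for $\Phi$) if $\Phi$ sends its pushout along every morphism $A\to G$ to a homotopy pushout square.
\end{Definition}

These are the $\Phi$-cofibrations of \cite[Section 1]{AM}. For a simplicial set $X$, let $\overline X=X/X_0$ be the pointed simplicial set obtained by collapsing the vertices, with $\overline\emptyset=*$. Given a set $I$ of morphisms of $\C$, consider the following conditions.

\begin{enumerate}[label=\textbf{(M\arabic*)},ref=(M\arabic*)]
\item\label{M1} For every filtered diagram, $\colim\Phi G_j\to\Phi(\colim G_j)$ is a weak equivalence.
\item\label{M2} All members of $I$ are flat.
\item\label{M3} All $I$-injective morphisms are weak equivalences.
\item\label{M4} There are a cosimplicial object $F^\bullet$ in $\C$ with $F^0=1$ and a levelwise weak equivalence $\overline{\Delta[\bullet]}\to\Phi F^\bullet$.
\item\label{M5} For every morphism $u\colon\Phi A\to Y$ in $\HH$, there are a morphism $i\colon A\to M$ in $\C$ and an isomorphism $v\colon\Phi M\to Y$ in $\HH$ with $v\circ\Phi i=u$.
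\end{enumerate}

\begin{Lemma}\label{FlatClosure}
If \ref{M1} and \ref{M2} hold, then every $I$-cofibration is flat.
\end{Lemma}

\begin{proof}
By pasting and cancellation of homotopy pushout squares, flat morphisms are closed under composition and cobase change. Homotopy pushout squares of simplicial sets are closed under filtered colimits and retracts. Together with \ref{M1}, this gives closure under transfinite composition and under retracts with the same source.
\end{proof}

We will use the following case of a theorem of J.~Smith.

\begin{Theorem}\label{Smith}\cite[A.2.6.12, A.2.6.13]{Lurie}
Let $W$ be the class of morphisms of $\C$ inverted by some functor to a locally presentable category that preserves filtered colimits. Assume that $W$ contains the $I$-injective morphisms and is stable under cobase change along pushouts of members of $I$. Then $W$ and the $I$-cofibrations define a left proper combinatorial model structure.
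\end{Theorem}

\begin{Prop}\label{Existence}
Assume \ref{M1}--\ref{M4}. Then the weak equivalences and the $I$-cofibrations define a left proper combinatorial model structure on $\C$. There are a left Quillen functor $L\colon\sSet_0\to\C$ and a natural zig-zag of weak equivalences between $\Phi LX$ and $X$. In particular, $L$ is a Quillen equivalence if $\Phi\colon\Ho\C\to\HH$ is an equivalence.
\end{Prop}

\begin{proof}
\textbf{Step 1:} The functor $G\mapsto(\pi_n\Phi G)_{n\geq1}$ preserves filtered colimits by \ref{M1}. Weak equivalences are stable under cobase change along flat morphisms. So Lemma \ref{FlatClosure}, \ref{M3} and Theorem \ref{Smith} give the model structure.

\textbf{Step 2:} Choose a Reedy cofibrant replacement $T^\bullet\to F^\bullet$. It is constructed degree by degree, and we may begin with $T^0=1$. Let $L\colon\sSet\to\C$ be the colimit-preserving functor with $L\Delta[n]=T^n$. It sends $\partial\Delta[n]\to\Delta[n]$ to the $n$-th latching map, hence monomorphisms to cofibrations. Its right adjoint $G\mapsto\C(T^\bullet,G)$ takes values in $\sSet_0$, so the adjunction restricts to $\sSet_0$.

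\textbf{Step 3:} Call a functor $\Psi\colon\sSet\to\sSet_*$ \emph{excisive} if $\Psi\emptyset$ is contractible, $\Psi$ sends pushouts along monomorphisms to homotopy pushouts, and $\Psi$ preserves filtered colimits up to weak equivalence. Both $\Phi L$ and $X\mapsto\overline X$ are excisive.

Let $\Psi'(X)$ be the pointed homotopy colimit of the $\Psi\Delta[n]$ over all simplices $\Delta[n]\to X$. This is the diagonal of the bisimplicial set
\[k\longmapsto\bigvee_{[n_0]\to\dots\to[n_k]}\Psi\Delta[n_0]\wedge(X_{n_k})_+ .\]
The functor $\Psi'$ preserves colimits and monomorphisms, so it is excisive. The natural map $\Psi'X\to\Psi X$ is a weak equivalence for $X=\Delta[n]$, as the index category then has a terminal object. If $\Psi$ is excisive, it follows that this map is a weak equivalence for finite $X$, by induction on the dimension and the number of top simplices. It is then one for all $X$, by passage to filtered colimits.

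Now $\Psi'$ depends only on the cosimplicial object $\Psi\Delta[\bullet]$, in a homotopy invariant way. The levelwise weak equivalences
\[\Phi T^\bullet\longrightarrow\Phi F^\bullet\longleftarrow\overline{\Delta[\bullet]}\]
therefore give a natural zig-zag between $\Phi LX$ and $\overline X$. For reduced $X$ we have $\overline X=X$. Thus $L$ preserves weak equivalences on $\sSet_0$, is left Quillen, and induces a right inverse of $\Phi$ on homotopy categories.
\end{proof}

The next statement is an instance of the approximation argument of Waldhausen and Cisinski (see \cite{Cisinski}).

\begin{Prop}\label{Approx}
If \ref{M1}--\ref{M5} hold, then $\Phi\colon\Ho\C\to\HH$ is an equivalence.
\end{Prop}

\begin{proof}
Essential surjectivity is \ref{M5} with $A=1$. Let $A$ be cofibrant and $G$ be fibrant. Since $1\to A$ is flat and $\Phi1$ is contractible, $\Phi$ sends coproducts with $A$ to wedges, up to weak equivalence.

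Given $\varphi\colon\Phi A\to\Phi G$ in $\HH$, apply \ref{M5} to $(\varphi,\id)\colon\Phi(A\sqcup G)\to\Phi G$. We obtain a morphism $a\colon A\to M$ and a weak equivalence $b\colon G\to M$ with $\varphi=(\Phi b)^{-1}\circ\Phi a$. Thus $\Phi$ is full.

Suppose that $f,g\colon A\to G$ satisfy $\Phi f=\Phi g$ in $\HH$. Choose a cylinder $A\sqcup A\rightarrowtail\Cyl A\xrightarrow{p}A$, and let $j\colon G\to E$ be the pushout of $A\sqcup A\to\Cyl A$ along $(f,g)$. Then $jf=jg$ in $\Ho\C$. The maps $\Phi(fp)$ and $\id_{\Phi G}$ agree up to pointed homotopy on $\Phi(A\sqcup A)\simeq\Phi A\vee\Phi A$. As $\Phi E$ is a homotopy pushout, $\Phi j$ has a left inverse $u$ in $\HH$. Applying \ref{M5} to $u$ gives $i\colon E\to M$ such that $ij$ is a weak equivalence. Hence $f=g$ in $\Ho\C$.
\end{proof}

Before turning to groups, we apply the criterion with the cone $\K$ itself.

\begin{Theorem}\label{Monoids}
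The category $\Mon$ of monoids has a left proper combinatorial model structure whose weak equivalences are the homomorphisms inducing homotopy equivalences of classifying spaces. There is a left Quillen equivalence $\sSet_0\to\Mon$.
\end{Theorem}

\begin{proof}
Let $U\colon\Cat\to\Mon$ be left adjoint to the inclusion. Take $\Phi=B$, and let $I$ consist of the maps $U\D\to U\K(\D)$ for non-empty finite posets $\D$. Condition \ref{M1} is clear. Since $\overline{\Delta[n]}$ is equivalent to a wedge of $n$ circles, \ref{M4} holds with the free groups $F^n=\pi_1\overline{\Delta[n]}$.

Let $\mathcal A$ be a category with object set $O\neq\emptyset$, and let $\mathcal E$ be the contractible groupoid on $O$. Their coproduct among categories with object set $O$ is $\mathcal A*\mathcal E\cong U\mathcal A\times\mathcal E$. By \cite[Section 3]{DK}, the map $B\mathcal A\cup_OB\mathcal E\to B(\mathcal A*\mathcal E)$ is a weak equivalence. Hence so is the natural map $\overline{B\mathcal A}\to BU\mathcal A$.

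The inclusion $\D\to\K(\D)$ is a Dwyer map \cite[Remark 4.1]{MO}, so $B$ sends its pushouts in $\Cat$ to homotopy pushouts \cite[Proposition 4.3]{Thomason}. This remains true after collapsing the vertices, since the object sets form a pushout along an injection. As $U$ preserves pushouts, \ref{M2} follows.

Let $c$ be the left adjoint of the nerve. For $n\geq1$, we have $c\Sd^2\Delta[n]=\K(c\Sd^2\partial\Delta[n])$ by \cite[Remark 4.1]{MO}. So an $I$-injective homomorphism $f$ lifts against $c\Sd^2\partial\Delta[n]\to c\Sd^2\Delta[n]$ for $n\geq1$, and trivially for $n=0$. Thus $\Ex^2Bf$ is a trivial Kan fibration, which proves \ref{M3}.

Finally, $B\colon\Ho\Mon\to\HH$ is an equivalence by \cite[Corollary 5.1, Theorem 5.2]{CHL}, and Proposition \ref{Existence} applies.
\end{proof}

\section{Reflected cones}\label{Cones}

A contractible cone cannot serve for groups, because attaching it to a point yields a suspension. We now construct a substitute.

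Let $K$ be a finite flag complex with vertex set $V$, so that any set of pairwise adjacent vertices is a simplex. We count the empty set as a simplex and allow $V=\emptyset$. Consider the cubical complex
\[\square_K=\bigl\{x\in[0,1]^V : \{s\in V: 0<x_s<1\}\text{ is a simplex of }K\bigr\},\]
and write $|x|=\sum_sx_s$. Barycentric coordinates identify $K$ with the subspace of $\square_K$ where $|x|=\frac14$. The \emph{corner} $O_K=\{x\in\square_K:|x|\leq\frac14\}$ is a cone on $K$, and in particular a contractible subpolyhedron.

\begin{Definition}
The \textbf{reflected cone} on $K$ is the finite polyhedron
\[\R K=\{x\in\square_K:|x|\geq\tfrac14\}\supset K.\]
\end{Definition}

\begin{remark}
\begin{enumerate}
\item Let $\D$ be the poset of non-empty simplices of $K$. The part of $\square_K$ lying in $[0,\frac12]^V$ is $B\D^{\vartriangleleft}$, and $\square_K$ is the union of its images under the reflections $x_s\mapsto1-x_s$ and their composites. Removing the corner turns one of these $2^{|V|}$ cones into a collar on $K$. For $V\neq\emptyset$, folding the remaining cones onto each other gives back $B\K(\D)$.
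\item If $K$ is a cycle of length four, then $\square_K$ is a torus and $\R K$ is a torus with a hole. Attaching it along a loop makes this loop a commutator.
\item The complex $\square_K$ is familiar from Davis's work on right-angled Coxeter groups \cite{Davis}. Deleting a cone point from a non-positively curved complex is Gromov's relative hyperbolization, carried out by Davis, Januszkiewicz and Weinberger \cite{DJW}. Cubical complexes also underlie Leary's proof of the Kan--Thurston theorem \cite{Leary}. Proposition \ref{Aspherical} is a variant of the asphericity theorem of \cite{DJW}. We prove it directly, as we need it for arbitrary attaching maps.
\end{enumerate}
\end{remark}

The only input is the following classical result on graphs of groups.

\begin{Theorem}\label{Graph}\cite{ScottWall,Serre}
Let $X$ be the double mapping cylinder of $X_0\leftarrow Q\to X_1$, where $Q\neq\emptyset$. Assume that $X_0$, $X_1$ and all components of $Q$ are aspherical, and that both maps are injective on $\pi_1$ for all base points. Then $X$ is aspherical, both $\pi_1X_i$ embed into $\pi_1X$, and every finite subgroup of $\pi_1X$ is conjugate into one of them.
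\end{Theorem}

\begin{Prop}\label{Aspherical}
Let $Z$ be aspherical and let $f\colon K\to Z$ be any map. Then $X=Z\cup_f\R K$ is aspherical, $\pi_1Z$ embeds into $\pi_1X$, and every finite subgroup of $\pi_1X$ is conjugate into $\pi_1Z$.
\end{Prop}

\begin{proof}
We use induction on $|V|$. For $V=\emptyset$, we have $X=Z$. If $Z$ is a point, then $X=\square_K/O_K\simeq\square_K$. So the statement for $K$ implies that $\square_K$ is aspherical with torsion-free fundamental group.

\textbf{Step 1:} Pick $s\in V$, and let $K'$ be the full subcomplex on $V'=V\setminus\{s\}$. Let $K_s\subset K'$ be the link of $s$, with vertex set $V_s$. Since $K$ is flag, $K_s$ is a full subcomplex of $K'$, and both are flag. Put
\[Q=\square_{K_s}\times\{0,1\}^{V'\setminus V_s}\]
and let $b\colon Q\to\square_{K'}$ be the inclusion. By induction, $\square_{K'}$ and the components of $Q$ are aspherical. By fullness, the coordinate projection $[0,1]^{V'}\to[0,1]^{V_s}$ maps $\square_{K'}$ into $\square_{K_s}$. It maps each component of $Q$ homeomorphically onto $\square_{K_s}$. Hence $b$ is injective on $\pi_1$ for all base points.

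\textbf{Step 2:} Singling out the coordinate $x_s$, we have
\[\square_K=(\square_{K'}\times\{0,1\})\cup(Q\times[0,1]).\]
With $h(q)=\max(0,\frac14-|q|)$, this gives
\[\R K=(\R K'\times\{0\})\ \cup\ \{(q,t):q\in Q,\ h(q)\leq t\leq1\}\ \cup\ (\square_{K'}\times\{1\}).\]
The middle piece is a cylinder on $Q$. It meets the last piece exactly in its top, and it meets $(\R K'\times\{0\})\cup K$ exactly in its bottom, the graph of $h$. Put $X'=Z\cup_{f|K'}\R K'$. Then $X$ is homeomorphic to the double mapping cylinder of
\[X'\xleftarrow{\ a\ }Q\xrightarrow{\ b\ }\square_{K'},\qquad
a(q)=\begin{cases}f(q,h(q))&\text{if }|q|\leq\frac14,\\ q&\text{if }|q|\geq\frac14.\end{cases}\]

\textbf{Step 3:} Collapsing $Z$ defines a map $X'\to\square_{K'}/O_{K'}$. Its composite with $a$ equals the composite of $b$ with the homotopy equivalence $\square_{K'}\to\square_{K'}/O_{K'}$. Therefore $a$ is injective on $\pi_1$ for all base points, whatever $f$ is. All three claims now follow from Theorem \ref{Graph}, the induction hypothesis for $X'$ and the torsion-freeness of $\pi_1\square_{K'}$.
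\end{proof}

\begin{Lemma}\label{Kills}
If $K$ is connected, then $\R K$ is connected and $H_n(K)\to H_n(\R K)$ is zero for all $n\geq1$.
\end{Lemma}

\begin{proof}
Let $\square'\subset\square_K$ be the subcomplex of points with some coordinate equal to $1$. Moving $x$ along a straight line to $x/\max_sx_s$ is a deformation retraction of $\R K$ onto $\square'$. The relative cellular chain complex $C_*(\square_K,\square')$ has as a basis the cubes $[0,1]^\sigma\times\{0\}^{V\setminus\sigma}$, one for each simplex $\sigma$.

Order $V$ and view $C_*(\square_K)$ as a subcomplex of $\bigotimes_{s\in V}C_*([0,1])$. Let $e$ be the $1$-cell of $[0,1]$. For a simplex $\sigma$, put $z_\sigma=\bigotimes_su_s$, where $u_s=e$ for $s\in\sigma$ and $u_s=\partial e$ otherwise. Then $z_\sigma\in C_*(\square_K)$ and $\partial z_\sigma=\sum_{s\in\sigma}\pm z_{\sigma\setminus\{s\}}$. Modulo $C_*(\square')$, the chain $z_\sigma$ is the basis element belonging to $\sigma$, up to sign. So the $z_\sigma$ span a subcomplex complementary to $C_*(\square')$.

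It follows that $H_*(\R K)\to H_*(\square_K)$ is injective. This proves both claims, since $\square_K$ is connected and $K\to\square_K$ factors through $O_K$.
\end{proof}

As in \cite[Lemma 4.2]{MO}, we can now replace a homotopical condition by an extension property along cones.

\begin{Lemma}\label{Acyclic}
Let $F$ be a pointed connected space. Assume that every pointed map $K\to F$ from a finite connected flag complex with a base vertex extends to $\R K$. Then $F$ has the homology of a point.
\end{Lemma}

\begin{proof}
Every class in $H_n(F)$ comes from a finite connected CW complex. Such a complex is homotopy equivalent to a finite simplicial complex, whose barycentric subdivision is flag. Now apply Lemma \ref{Kills}.
\end{proof}

\section{Model structures on groups}\label{Groups}

From now on, $\C$ is $\Pair$ or $\Grp$. In both cases, an object is written as $G$ and comes with a perfect normal subgroup $P_G$.

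The colimit of a diagram in $\Pair$ is the colimit of the groups $G_j$, together with the normal closure of the images of the $P_{G_j}$. Every countable subset of a perfect group lies in a countable perfect subgroup, as one sees by repeatedly writing elements as products of commutators. So every pair is the $\aleph_1$-directed union of its countable subpairs. These are $\aleph_1$-presentable, and hence $\Pair$ is locally presentable.

In both categories, $G\mapsto P_G$ commutes with filtered colimits. For $\Grp$, this holds because finite groups are finitely presented. Also, every element of $P_G$ lies in $P_S$ for a countable subobject $S$ of $G$.

Recall that a map of connected spaces is \emph{acyclic} if its homotopy fiber has the homology of a point. We call a pointed map $BG\to Y$ a \emph{plus map} if it is acyclic and has kernel $P_G$ on $\pi_1$. We need the following facts from \cite{HH}.

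\begin{enumerate}[label=\textbf{(P\arabic*)},ref=(P\arabic*)]
\item\label{P1} A map is acyclic if and only if it is a homology isomorphism for all local coefficient systems on its target. Acyclic maps are closed under composition, homotopy base change and homotopy cobase change. On $\pi_1$, they are surjective with perfect kernel.
\item\label{P2} If $BG\to Y$ is a plus map, then $\HH(Y,Y')\to\HH(BG,Y')$ is injective for every $Y'$, and its image consists of the maps that kill $P_G$.
\end{enumerate}

By \ref{P2}, a map under $BG$ between the targets of two plus maps is an equivalence. We fix a functorial plus map $BG\to\Phi G=BG^+$. For example, let $\Phi G$ be the homotopy pushout of $BG\leftarrow BP_G\to\Z_\infty BP_G$. Here the Bousfield--Kan completion $\Z_\infty BP_G$ is simply connected and the right-hand map is a homology isomorphism \cite[VII.3.2]{BK}.

The space $\Phi G$ has fundamental group $G/P_G$, and its universal cover has homology $H_*(G;\Z[G/P_G])=H_*(P_G)$. So $\Phi f$ is a weak equivalence if and only if $f\colon G\to\Gamma$ satisfies \eqref{WE}. Equivalently, the composite of $Bf$ with a plus map for $\Gamma$ is a plus map for $G$.

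Reflected cones will make kernels acyclic. We need one more kind of cell to push kernels into $P_G$. Let $J$ be the free product of four copies of the alternating group $\mathfrak A_5$, and choose a non-trivial element $a_i$ in the $i$-th copy.

\begin{Definition}
A \textbf{cell} is a pointed pair $(C,K)$ of one of the following forms:
\begin{itemize}
\item the pair $(\R K,K)$, for a finite connected flag complex $K$ with a base vertex;
\item the \textbf{$J$-cell}, where $K=S^1$ and $C$ is the reduced mapping cylinder of the loop $a_1a_2a_3a_4\colon S^1\to BJ$.
\end{itemize}
The set $I$ consists, up to isomorphism, of the morphisms $1\to S$ for all countable objects $S$ of $\C$ and the morphisms $\pi_1K\to\pi_1C$ for all cells. If $\C=\Pair$, we put $P_J=J$ for the target of the $J$-cell, and equip all other groups $\pi_1K$ and $\pi_1C$ with the trivial subgroup.
\end{Definition}

Note that $P_J=J$ holds in $\Grp$ as well.

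\begin{Lemma}\label{Pushouts}
Attaching a cell to an aspherical space along a pointed map gives an aspherical space. Moreover, let $A\to M$ be in $I$ and let $\bar G$ be its pushout along any morphism $A\to G$. Then:
\begin{enumerate}[label=(\alph*)]
\item The map $G\to\bar G$ is injective, and $A\to M$ is flat for $B$.
\item The subgroup $P_{\bar G}$ is the normal closure of the images of $P_G$ and $P_M$.
\item The morphism $A\to M$ is flat for $\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For reflected cones, the first claim is Proposition \ref{Aspherical}. Attaching the $J$-cell to $BG$ along $g\in G$ gives $BG\vee BJ$ with a $2$-cell attached along $g^{-1}a_1a_2a_3a_4$. Up to homotopy, this is the double mapping cylinder of
\[B(G*\mathfrak A_5*\mathfrak A_5)\xleftarrow{\ g^{-1}a_1a_2\ }S^1\xrightarrow{\ (a_3a_4)^{-1}\ }B(\mathfrak A_5*\mathfrak A_5).\]
Both elements have infinite order; for the first, pass to the quotient by $G$. So Theorem \ref{Graph} applies, and it applies to the free products as well. The space is therefore aspherical, $G$ embeds into its fundamental group, and every finite subgroup is conjugate into $G$ or into one of the four copies of $\mathfrak A_5$.

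(a) For $1\to S$, this is Theorem \ref{Graph} with $Q$ a point. For a cell we have already seen injectivity. Choose a commutative diagram
\[\xymatrix{K\ar[r]\ar[d]&B\pi_1K\ar[r]\ar[d]&BG\ar[d]\\ C\ar[r]&B\pi_1C\ar[r]&B\bar G}\]
whose left horizontal maps induce the identity on $\pi_1$. The space $BG\cup_KC$ is aspherical with fundamental group $\bar G$, so the outer rectangle is a homotopy pushout. The left square is the special case $G=\pi_1K$. Hence the right square is a homotopy pushout too.

(b) In $\Pair$, this holds for every pushout. In $\Grp$, consider a finite perfect subgroup of $\bar G$. For a reflected cone, it is conjugate into $G$ by Proposition \ref{Aspherical}. For $1\to S$, it is conjugate into $G$ or $S$. For the $J$-cell, it is conjugate into $G$ or into the image of $J=P_J$. In each case, it lies in the stated normal closure. The other inclusion holds by functoriality.

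(c) Let $Y$ be the homotopy pushout of $\Phi G\leftarrow\Phi A\to\Phi M$. By (a) we get a map $B\bar G\to Y$, which is acyclic by \ref{P1} and the Mayer--Vietoris sequence. By van Kampen's theorem and (b), it is a plus map. Thus $Y\to\Phi\bar G$ is an equivalence.
\end{proof}

In particular, all $I$-cofibrations are injective. By Lemma \ref{FlatClosure}, they are flat for $B$.

\begin{Lemma}\label{Injective}
An $I$-injective morphism $f\colon G\to\Gamma$ is surjective with acyclic kernel and satisfies $P_G=f^{-1}(P_\Gamma)$. In particular, it is a weak equivalence.
\end{Lemma}

\begin{proof}
Lifting against the morphisms $1\to S$ shows that $f(G)=\Gamma$ and $f(P_G)=P_\Gamma$. Let $N$ be the kernel of $f$. For each cell, consider the lifting problems in which $\pi_1C\to\Gamma$ is trivial. They show that every homomorphism $\pi_1K\to N$ extends to a morphism $\pi_1C\to G$ of $\C$ with image in $N$.

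For the $J$-cell, this gives $N\subset P_G$, and hence $P_G=f^{-1}(P_\Gamma)$. For the reflected cones, it shows that the aspherical space $BN$ satisfies the hypothesis of Lemma \ref{Acyclic}. So $Bf$ is acyclic, and $BG\to B\Gamma\to\Phi\Gamma$ is a plus map.
\end{proof}

The same cells prove a relative form of the Kan--Thurston theorem.

\begin{Theorem}\label{Relative}
Let $A$ be an object of $\C$ and let $u\colon BA\to Y$ be a pointed map to a connected space. Then there are an $I$-cofibration $A\to M$ and an acyclic map $v\colon BM\to Y$ extending $u$. If $u$ kills $P_A$, then $v$ is a plus map.
\end{Theorem}

\begin{proof}
\textbf{Step 1:} We construct spaces $X_0\subset X_1\subset\cdots$ and compatible maps $u_n\colon X_n\to Y$. Let $X_0$ be a wedge of $BA$ with enough circles that $u$ extends to a map $u_0$ which is surjective on $\pi_1$. Let $\Path Y$ be the space of paths ending at the base point, and let $F_n=X_n\times_Y\Path Y$ be the homotopy fiber of $u_n$.

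To obtain $X_{n+1}$, attach a copy of $C$ along $K\to F_n\to X_n$ for every cell $(C,K)$ and every pointed map $K\to F_n$. As $\Path Y$ is contractible, the map $K\to F_n\to\Path Y$ extends to $C$. We define $u_{n+1}$ on this copy of $C$ as the composite $C\to\Path Y\to Y$. Then $C\to Y$ is null-homotopic, and the given map $K\to F_n$ extends to $C\to F_{n+1}$.

\textbf{Step 2:} Let $X=\bigcup_nX_n$. Attaching the cells one at a time and using Lemma \ref{Pushouts} and compactness, we see that $X$ is aspherical. By van Kampen's theorem, $\pi_1X$ is the underlying group of a relative $I$-cell complex $A\to M$, in which the circles correspond to $1\to\Z$. Thus $X\simeq BM$. By homotopy extension, we obtain a map $v\colon BM\to Y$ that extends $u$.

The homotopy fiber $F$ of $X\to Y$ is connected, and every map from a finite complex to $F$ factors through some $F_n$. By Step 1 and Lemma \ref{Acyclic}, the map $v$ is acyclic.

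\textbf{Step 3:} Every element of the kernel of $M\to\pi_1Y$ comes from a loop in some $F_n$. A $J$-cell has been attached along this loop, so the element lies in $P_M$. Conversely, Lemma \ref{Pushouts}(b) and transfinite induction show that $P_M$ lies in the normal closure of $P_A$ and the images of the groups $\pi_1C$. The latter die in $\pi_1Y$. So if $u$ kills $P_A$, the kernel is exactly $P_M$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except for right properness]
We check the conditions of Section \ref{Criterion}. For a filtered diagram with colimit $G$, the map $BG=\colim BG_j\to\colim\Phi G_j$ is acyclic by \ref{P1}, and its kernel on $\pi_1$ is $\colim P_{G_j}=P_G$. This gives \ref{M1}. Conditions \ref{M2} and \ref{M3} are Lemmas \ref{Pushouts} and \ref{Injective}. For \ref{M4}, take the free groups $F^n=\pi_1\overline{\Delta[n]}$, with $P_{F^n}=1$. For \ref{M5}, apply Theorem \ref{Relative} to $BA\to\Phi A\to Y$. By \ref{P2}, the resulting plus map $BM\to Y$ induces an isomorphism $\Phi M\to Y$ under $\Phi A$ in $\HH$. Propositions \ref{Existence} and \ref{Approx} now give the model structure in (1) and the Quillen equivalence in (2). Countable objects are cofibrant by the definition of $I$.

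For (3), note that $h_*(BG)\cong h_*(\Phi G)$, as plus maps are homology isomorphisms. This functor preserves filtered colimits and inverts the $I$-injective morphisms. By the Mayer--Vietoris sequence, the morphisms it inverts are stable under cobase change along flat morphisms. So Theorem \ref{Smith} gives the model structure on $\C$. It likewise gives the $h_*$-local model structure on $\sSet_0$, defined by the monomorphisms and the $h_*$-isomorphisms.

Since $\Phi LX\simeq X$ naturally, $L$ preserves and reflects $h_*$-isomorphisms, and so it is left Quillen for the new structures. The new homotopy categories are the localizations of the old ones at two classes that correspond under the equivalence $L$. Hence $L$ is again a Quillen equivalence.
\end{proof}

It remains to treat right properness. Here we use the freedom to choose the subgroup $P_M$.

\begin{Lemma}\label{Fiberwise}
Let $A\to\Gamma$ be a morphism in $\Pair$, let $B\Gamma\to Z$ be a plus map, and let $Y\to Z$ be a fibration of pointed connected spaces. Let $a\colon BA\to Y$ be a pointed map over $Z$ that kills $P_A$. Then there is a cofibration $A\to M$ over $\Gamma$ such that $a$ extends to a plus map $BM\to Y$ over $Z$.
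\end{Lemma}

\begin{proof}
The projection from $Y'=Y\times_ZB\Gamma$ to $Y$ has acyclic homotopy fiber, so $Y'$ is connected. By Theorem \ref{Relative}, the map $BA\to Y'$ extends to an acyclic map $BM'\to Y'$. The composite $BM'\to Y'\to B\Gamma$ induces a homomorphism $g\colon M'\to\Gamma$ under $A$, and it is homotopic to $Bg$ relative to $BA$ because $B\Gamma$ is aspherical. After lifting this homotopy to $Y'$, we may assume that it equals $Bg$.

Now replace $P_{M'}$ by the kernel of $M'\to\pi_1Y$. This kernel is perfect by \ref{P1}, it contains the image of $P_A$, and $g$ maps it into $\ker(\Gamma\to\pi_1Z)=P_\Gamma$. So $A\to M'\to\Gamma$ are morphisms of pairs, and $BM'\to Y$ is a plus map over $Z$. To conclude, factor $A\to M'$ into a cofibration $A\to M$ and a weak equivalence.
\end{proof}

\begin{Prop}
The model structure on $\Pair$ in part (1) of the Main Theorem is right proper.
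\end{Prop}

\begin{proof}
Let $E\to\Gamma$ be a fibration, $\Gamma'\to\Gamma$ a weak equivalence, and $E'$ their pullback in $\Pair$. Put $Z=\Phi\Gamma$, and factor $\Phi E\to Z$ into an equivalence and a fibration $Y\to Z$. This gives a plus map $e\colon BE\to Y$ over $Z$.

The composite $B\Gamma'\to Z$ is a plus map. Apply Lemma \ref{Fiberwise} to $E'\to\Gamma'$ and to $BE'\to BE\to Y$. We obtain a cofibration $E'\to M$ over $\Gamma'$ and a plus map $m\colon BM\to Y$ over $Z$ that agrees with $e$ on $BE'$.

Let $A$ be the pushout of $E\leftarrow E'\to M$, an object over $\Gamma$. Cofibrations are injective and flat for $B$, so $BE\cup_{BE'}BM\to BA$ is a homotopy equivalence. As $Y\to Z$ is a fibration, there is a map $a\colon BA\to Y$ over $Z$ whose restrictions are pointed homotopic to $e$ and $m$. It kills $P_A$. A second application of Lemma \ref{Fiberwise} gives a cofibration $A\to M_1$ over $\Gamma$ such that $a$ extends to a plus map on $BM_1$. Since $e$ and $m$ are plus maps, $E\to M_1$ is a trivial cofibration and $M\to M_1$ is a weak equivalence.

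As $E\to\Gamma$ is a fibration, $E\to M_1$ has a retraction over $\Gamma$. The composite $t\colon M\to M_1\to E$ is then a weak equivalence under $E'$ and over $\Gamma$. Together with $M\to\Gamma'$, it defines a retraction $M\to E'$ of $E'\to M$ over $E$. Thus $E'\to E$ is a retract of $t$, and hence a weak equivalence.
\end{proof}

With this, all parts of the Main Theorem are proved.

\section{Examples}\label{Examples}

We look at some familiar groups in the model structure on $\Grp$ from part (1) of the Main Theorem, and then show that this model structure is not right proper.

\begin{example}
If $P_G=1$, then $G$ represents $BG$ and is fibrant. Indeed, a homomorphism $A\to G$ factors through $A/P_A$, so it extends along every weak equivalence with source $A$. This applies to all torsion-free groups and to all solvable groups.
\end{example}

\begin{example}
Let $G$ be algebraically closed: every finite system of equations over $G$ that is solvable in some larger group is solvable in $G$. For a cell $(C,K)$, the groups $\pi_1K$ and $\pi_1C$ are finitely presented. Extending a homomorphism $\pi_1K\to G$ to $\pi_1C$ therefore amounts to solving a finite system of equations. It has a solution in $\bar G$, which contains $G$ by Lemma \ref{Pushouts}. Hence $G\to1$ is a trivial fibration. With Lemma \ref{Injective}, we recover the theorem of \cite{BDH} that algebraically closed groups are acyclic.
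\end{example}

\begin{example}
Let $G=GL(R)$ be the stable general linear group of a ring $R$. Every perfect subgroup lies in the commutator subgroup $E(R)$. Conversely, $P_G$ contains the even permutation matrices. Taking a commutator with the elementary matrix $e_{12}(r)$ shows that it contains $e_{12}(r)e_{34}(-r)$, and a further commutator with $e_{25}(1)$ gives $e_{15}(r)$. Thus $P_G=E(R)$, and $G$ represents Quillen's space $BGL(R)^+$. For $n\geq1$, we obtain
\[K_n(R)\cong\Ho(\Grp)\bigl(LS^n,GL(R)\bigr).\]
\end{example}

\begin{example}\label{NotProper}
Let $\mathfrak A_5\to\Gamma$ be a fibrant replacement. We have $\pi_2\Phi\Gamma\cong H_2(\mathfrak A_5)\cong\Z/2$. By the Main Theorem, the non-zero element is represented by a fibration $E\to\Gamma$ with $\Phi E\simeq S^2$. Let $f\colon E'\to\mathfrak A_5$ be its pullback, and suppose that $E'\to E$ is a weak equivalence. Then $\Phi E'\simeq S^2$ and $\Phi f$ is not null-homotopic. Since $E'=P_{E'}$, the group $E'$ is generated by its cyclic subgroups of prime power order.

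Let $S$ be such a subgroup, and let $\rho\colon\mathfrak A_5\to U(n)$ be a faithful representation. Every map from $BS$ to a finite complex is null-homotopic \cite{Miller}, so $BS\to\Phi E'$ is null-homotopic. As $B\rho$ factors through $\Phi\mathfrak A_5$, the bundle over $BS$ associated with $\rho f|_S$ is trivial. The representation ring of a finite $p$-group $S$ embeds into $K^0(BS)$ \cite{Atiyah}, so $\rho f|_S$ is trivial. Hence $f$ is trivial, a contradiction. This shows that $\Grp$ is not right proper.
\end{example}

\section{Open questions and outlook}\label{Questions}

\begin{Question}
Is there a group-theoretic description of the fibrant objects of $\Grp$ or $\Pair$?
\end{Question}

A weakly contractible object is fibrant exactly when it has the extension property for all cells. For general objects, Theorem \ref{Smith} gives no explicit set of generating trivial cofibrations. A large natural class of fibrant groups with $P_G\neq1$ would be a counterpart of the main theorem of \cite{MO}.

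\begin{Question}
Can the cosimplicial object $T^\bullet$ in $\Pair$ be chosen so that $\Pair(T^\bullet,G)$ is naturally equivalent to $BG^+$ for every pair $G$?
\end{Question}

By the Main Theorem, this holds for fibrant $G$. A positive answer would describe the plus construction as a nerve, in the way that $\Ex^2$ of the nerve has the correct homotopy type for every small category.

\begin{Question}
Is there an explicit choice of $T^\bullet$ in $\Grp$ for which all $T^n$ are finitely presented?
\end{Question}

All our cells have finitely presented fundamental groups, but the Reedy replacement in Proposition \ref{Existence} attaches infinitely many of them. With such a choice, $L$ would send finite simplicial sets to finitely presented groups.

\end{document}
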